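# Upper bounds on the attractive dipolar coupling between stacked exciton fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two stacked layers of aligned dipolar excitons attract each other only through their density correlations. Photoluminescence red shifts of up to 7 meV have been attributed to this attraction on the basis of an approximate single-impurity model. We derive upper bounds on the attraction that hold with both layers at finite density, at any temperature and in any correlation state. The bounds are set by the zero-point energy of the separate layers and by their geometry. For the GaAs structure and densities of the experiment, they limit the binding energy to 1.5 meV per probe exciton and the mean red shift of the two lines to 2.9 meV. No many-body theory of rigid excitonic dipoles in equilibrium can therefore produce the reported energies. For heavy excitons at equal densities we obtain the binding energy exactly.

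## I. INTRODUCTION

Two parallel dipoles of lengths $d_1$ and $d_2$, separated by a large distance $R$ at an angle $\vartheta$ to their axis, have the energy

$$U_{dd}=q^2d_1d_2\,\frac{1-3\cos^2\vartheta}{R^3},\qquad q^2=\frac{e^2}{4\pi\varepsilon\varepsilon_0}. \tag{1}$$

The change of sign with $\vartheta$ drives many collective effects in cold dipolar gases [1]. Indirect excitons (IXs) in a double quantum well (DQW) have much larger dipole moments, but within one DQW they only repel, forming a strongly correlated fluid [2]. Stacking two DQWs gives access to the attraction. Since Eq. (1) integrates to zero over a remote plane, any net binding must come from correlations.

Hubert *et al.* [3] observed this attraction and reported red shifts reaching 7 meV, far above the binding energy of an interlayer IX pair [4]. They reproduced the magnitude with a polaron model, in which one static IX deforms a non-interacting gas. They also left two problems open. The neglected repulsion should suppress the deformation, and the probe layer was too dense to be treated as a single impurity.

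Later work added lattice and variational models [5], hypernetted-chain calculations [6,7] and Monte Carlo studies of interlayer pairing [8,9]. Choksy *et al.* [6] again measured shifts above those of their correlated-liquid theory. They argued heuristically that the pair binding energy, about 0.3 meV, is the largest possible shift. These calculations assume a form for the correlations or treat selected parameters, so they leave open whether some other many-body state binds much more strongly. To our knowledge, no upper bound has been proved.

In this work, we derive such bounds for two interacting quantum fluids, keeping the full repulsion and the finite dipole length. They show that the answer is negative for the structure of Ref. [3]. We use Onsager's positivity argument [10] with an Ewald splitting [11], as in linear-programming bounds on energies [12]. The layers are decoupled by a Schwarz inequality of the kind used in reflection positivity [13]. What is new is to combine these tools, and the virial theorem, so that the large classical repulsion energy cancels from the result.

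## II. THEORETICAL CONCEPT

The IXs of layer $i=L,H$ are bosons with mass $m_i$, density $n_i$ and $\nu$ spin states. Each is a rigid electron-hole pair of length $d_i$. The layer centers are a distance $L_z>d_+$ apart, where $d_\pm=(d_L\pm d_H)/2$. With $C_z(r)=(r^2+z^2)^{-1/2}$, the intra- and inter-DQW potentials are [5]

$$w_i=2q^2\,(C_0-C_{d_i}),\qquad V=q^2\,(C_{L_z-d_-}+C_{L_z+d_-}-C_{L_z-d_+}-C_{L_z+d_+}). \tag{2}$$

The Hamiltonian is the sum of the kinetic energies and these pair potentials. We make no further approximation, and set $k_B=1$.

Let $f$ be the free energy per area of the stack, and $f_i$ that of layer $i$ alone. The interlayer binding energy and the red shifts of the chemical potentials are

$$W=f_L+f_H-f,\qquad \delta_i=\frac{\partial W}{\partial n_i}. \tag{3}$$

In the adiabatic picture of Refs. [3,6], $\delta_i$ is the shift of the emission line at fixed density. The ratio $W/n_H$ is the average of $\delta_H$ over probe densities between $0$ and $n_H$.

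The bounds follow from writing the potentials as sums of Gaussians,

$$C_z(r)=\int_0^\infty\frac{e^{-tz^2}}{\sqrt{\pi t}}\,e^{-tr^2}dt,\qquad u(r)=\int_0^\infty c_u(t)\,e^{-tr^2}dt, \tag{4}$$

where $u$ stands for any of the potentials and $c_u$ is its weight. We choose any $\tau>0$, and treat wide Gaussians ($t<\tau$) in Fourier space and narrow ones in real space. A *channel* $\kappa$ is either a wave vector $\mathbf k\neq0$ or a value $t>\tau$. The strength of $u$ in each channel is

$$\tilde u(\mathbf k)=\int_0^\tau c_u(t)\,\frac{\pi}{t}\,e^{-k^2/4t}dt,\qquad \tilde u(t)=c_u(t). \tag{5}$$

The repulsion $\tilde w_i$ is positive in every channel. As a consequence (Appendix A), the repulsion energy per IX is never below $\epsilon_i[w_i]$, where

$$\epsilon_i[u]=\frac12\int_0^\tau c_u(t)\Big(\frac{\pi n_i}{t}-1\Big)dt. \tag{6}$$

Four quantities enter the results.

- The *excess energy* is $Z_i=e_i-n_i\epsilon_i[w_i]$, where $e_i$ is the ground-state energy per area of the isolated layer. For $\tau$ near $\pi n_i$ it is mostly zero-point energy. Any trial state bounds it from above.
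- The *coupling ratio* $\theta_i=\sup_\kappa|\tilde V(\kappa)|/\tilde w_i(\kappa)$ depends only on the geometry and on $\tau$.
- The *short-range term* of an interlayer potential $v$ is $P_i[v]=\int_\tau^\infty|c_v(t)|\,(1-\pi n_i/t)\,dt$.
- The *thermal term* $p_i(T)$ is minus the free energy per area of an ideal Bose gas with the same $m_i$, $n_i$ and $\nu$. It vanishes at $T=0$.

## III. THEORETICAL RESULTS

### A. Interlayer binding energy

For all densities and temperatures, and every $\lambda$ with $\theta_H\le\lambda\le1/\theta_L$, we prove in Appendix B that

$$0\le W\le\frac12\Big(\lambda Q_L+\frac{Q_H}{\lambda}\Big),\qquad Q_i=2\theta_i\,[Z_i+p_i(T)]+n_iP_i[V]. \tag{7}$$

When $\lambda=\sqrt{Q_H/Q_L}$ lies in the allowed interval, this becomes

$$W\le\sqrt{Q_LQ_H}. \tag{8}$$

The physical content is simple. To gain interlayer energy, each layer must carry density fluctuations. These cost repulsion energy above $n_i\epsilon_i[w_i]$. Apart from the short-range term, they return at most a fraction of order $\theta_i$ of that cost. The only fluctuations that come without extra cost are those already present in the isolated layer, and $Z_i$ limits them.

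### B. Line shifts

Equation (8) bounds the red shift averaged over densities. The shifts at a given pair of densities can be bounded through the virial theorem. For any potential $u$, define $u^*=u-\tfrac12r\,\partial_ru$. Then

$$w_i^*=\tfrac32w_i+b_i,\qquad b_i=\frac{q^2d_i^2}{(r^2+d_i^2)^{3/2}}. \tag{9}$$

Let $\gamma_i=\sup_\kappa|\tilde V^*(\kappa)|/\tilde b_i(\kappa)$, which is again purely geometric. If $\gamma_L,\gamma_H\le1$, the density-weighted mean shift $\bar\delta$ obeys (Appendix C)

$$(n_L+n_H)\,\bar\delta\equiv n_L\delta_L+n_H\delta_H\le\sum_i\Big\{Z_i+\tfrac12n_iP_i[V^*]+\tfrac12p_i(3T)\Big\}. \tag{10}$$

A similar bound holds if recombination is sudden and leaves the fluids excited. Let $\delta_i^{\rm na}$ be the red shift of the first moment of the momentum-integrated removal spectrum, and $\bar\delta^{\rm na}$ its density-weighted mean. If $\theta_L,\theta_H\le\frac12$, then (Appendix D)

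$$(n_L+n_H)\,\bar\delta^{\rm na}\le\sum_i\big\{Z_i+n_iP_i[V]+p_i(2T)\big\}. \tag{11}$$

### C. Heavy excitons

For identical layers at equal densities $n$ and $T=0$, the reference energy of Eq. (6) can be replaced by that of the triangular lattice $\Lambda$ of density $n$. The bound then becomes sharp. Define

$$P_\Lambda=-\sum_{\mathbf R\in\Lambda}V(R),\qquad Z_\Lambda=e_i-\frac n2\sum_{\mathbf R\in\Lambda\setminus 0}w(R).$$

We show in Appendix E that, at every density and spacing,

$$W\le nP_\Lambda+2Z_\Lambda,\qquad \lim_{m\to\infty}Z_\Lambda=0,\qquad \lim_{m\to\infty}W=nP_\Lambda. \tag{12}$$

The proof also shows that two vertically aligned triangular lattices minimize the classical energy among all configurations. Lu *et al.* [14] found this structure for point dipoles without such a proof. Equation (12) is the only result here that relies on the recently proved universal optimality of the triangular lattice [15].

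For $d=15$ nm, $L_z=36$ nm and $n=9\times10^{10}$ cm$^{-2}$, we find $P_\Lambda\approx0.25$ meV. A mass enhancement was proposed in Ref. [6] to account for a smaller discrepancy at lower densities. It does not help at the densities considered here, where the zero-temperature bounds only decrease as the mass grows.

### D. Comparison with experiment and with the polaron model

The well and barrier widths of Ref. [3] give $d_L=16$ nm, $d_H=14$ nm and $L_z=36$ nm, so that $V(0)=-1.30$ meV. The large shifts were seen for $n_H$ between $8$ and $9.7\times10^{10}$ cm$^{-2}$, with $n_L$ up to about $8\times10^{10}$ cm$^{-2}$.

Table I lists the bounds for two representative pairs of densities. Its last row allows for a field-induced elongation of the dipoles. There $V(0)=-2.07$ meV, which is deeper than the tight-binding value of $-1.7$ meV for a similar stack [5].

**Table I.** Upper bounds in meV from Eqs. (8), (10) and (11). We use $T=2$ K, $m_i=0.297\,m_0$, $\nu=4$, $\varepsilon=12.9$ and $L_z=36$ nm. The inputs are given in Appendix F.

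| $d_L,d_H$ (nm) | $n_L,n_H$ ($10^{10}$ cm$^{-2}$) | $W/n_H$ | $\bar\delta$ | $\bar\delta^{\rm na}$ |
|---|---|---|---|---|
| 16, 14 | 5, 9 | 1.2 | 2.8 | 2.8 |
| 16, 14 | 8, 10 | 1.5 | 2.9 | 2.9 |
| 18, 18 | 5, 9 | 1.6 | 3.0 | 3.2 |

The single-impurity model gives a shift that is independent of the probe density. If a 7 meV shift persisted up to the experimental $n_H$, it would imply $W/n_H=7$ meV. This exceeds the bound by a factor of more than four.

Allowing the shift to depend on $n_H$ does not remove the conflict. In the experiment both lines shifted by similar amounts [3], so the observed peak value of $\bar\delta$ is about twice its upper bound. Even if the IX$_L$ line did not move at all, Eq. (10) would give $\delta_H\le5.2$ meV in every row of Table I.

## IV. CONCLUSIONS

We have bounded the attraction between two stacked IX fluids without assuming anything about their correlations. The bounds cover liquids, crystals, paired phases and phase-separated states alike. They address both problems left open in Ref. [3], since they include the repulsion exactly and keep both densities finite. At the reported densities, the 7 meV shifts cannot be the equilibrium binding energy of rigid dipoles, and the agreement of the non-interacting polaron formula with the data must be accidental.

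The observed attraction between the clouds is consistent with $W\ge0$. The size of the shifts, however, requires something outside Eq. (2) or outside equilibrium, or a revision of the densities. Free carriers, screening by the electrodes, disorder and the internal structure of the IXs are all omitted here, and we do not identify the cause.

The numbers in Table I are ceilings, and approximate theories [6,7] suggest that the true values are several times smaller. The bounds also give no useful limit per exciton as $n_H\to0$, so the strict single-impurity problem remains open.

## APPENDIX A: CHANNEL DECOMPOSITION

We work on a $60^\circ$ rhombic torus of area $A$, with $N_i=n_iA$ particles and all potentials summed over periodic images. The inequalities are proved at finite $A$. The thermodynamic limit [16] is then taken with each $N_i$ a perfect square, so that a triangular lattice fits in each layer.

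Let $\rho_{i,\mathbf k}=\sum_je^{-i\mathbf k\cdot\mathbf r_{ij}}$, and let $U_i[u]$ be the mean pair energy per area of layer $i$ for a potential $u$. Poisson summation gives

$$U_i[e^{-tr^2}]=\frac{n_i}{2}\Big(\frac{\pi n_i}{t}-1\Big)+\frac{\pi}{t}\sum_{\mathbf k\ne0}e^{-k^2/4t}\,\frac{\langle|\rho_{i,\mathbf k}|^2\rangle}{2A^2}. \tag{A1}$$

We define the channel amplitudes

$$x_i(\mathbf k)=\frac{\langle|\rho_{i,\mathbf k}|^2\rangle}{2A^2},\qquad x_i(t)=U_i[e^{-tr^2}].$$

Both are nonnegative in every state. We write $\sum_\kappa$ for $\sum_{\mathbf k\neq0}$ plus $\int_\tau^\infty dt$. Inserting Eq. (A1) into Eq. (4) for $t<\tau$ yields the identity

$$U_i[u]=n_i\epsilon_i[u]+X_i[u],\qquad X_i[u]=\sum_\kappa\tilde u(\kappa)\,x_i(\kappa). \tag{A2}$$

Since $c_{w_i}=2q^2(1-e^{-td_i^2})/\sqrt{\pi t}>0$, we have $X_i\equiv X_i[w_i]\ge0$.

Now let $v$ be an interlayer potential with $\int v\,d^2r=0$. Both $V$ and $V^*$ have this property. The energy per area of $v$ has no $\mathbf k=0$ term:

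$$U_{LH}[v]=\frac1{A^2}\sum_{\mathbf k\neq0}\Big[\tilde v(\mathbf k)+\int_\tau^\infty c_v(t)\frac\pi te^{-k^2/4t}dt\Big]\,{\rm Re}\,\langle\rho_{L,\mathbf k}\,\rho_{H,-\mathbf k}\rangle .$$

For $\lambda_L=\lambda>0$ and $\lambda_H=1/\lambda$, we have $|\rho_L\rho_H|\le\frac12\sum_i\lambda_i|\rho_i|^2$. We apply this term by term, and use Eq. (A1) to perform the sum over $\mathbf k$ at each $t>\tau$. The result is

$$|U_{LH}[v]|\le\sum_i\lambda_i\Big\{\sum_\kappa|\tilde v(\kappa)|\,x_i(\kappa)+\tfrac12n_iP_i[v]\Big\}. \tag{A3}$$

Finally, let $K_i\ge0$ and $s_i\ge0$ be the kinetic energy and entropy per area of any state of layer $i$. Put $\phi_i=f_i-n_i\epsilon_i[w_i]$. The Gibbs variational principle gives

$$K_i+X_i-Ts_i\ge\phi_i,\qquad K_i-T's_i\ge-p_i(T')\quad\text{for all }T'\ge0. \tag{A4}$$

The first relation is an equality in the Gibbs state of the isolated layer. Since $f_i\le e_i$, we also have $\phi_i\le Z_i$.

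## APPENDIX B: BINDING ENERGY

The product of the two single-layer Gibbs states has uniform densities, so $U_{LH}[V]=0$ in it. Using it as a trial state gives $W\ge0$.

For the upper bound, take the Gibbs state of the stack and its two reduced states. The entropy is subadditive, $s\le s_L+s_H$. Equations (A2) and (A3), with $|\tilde V|\le\theta_i\tilde w_i$, give

$$f\ge\sum_i\Big\{n_i\epsilon_i[w_i]+K_i+(1-\lambda_i\theta_i)X_i-Ts_i-\tfrac12\lambda_in_iP_i[V]\Big\}.$$

By assumption $a_i=\lambda_i\theta_i$ lies in $[0,1]$. Equation (A4) then implies

$$K_i+(1-a_i)X_i-Ts_i=(1-a_i)(K_i+X_i-Ts_i)+a_i(K_i-Ts_i)\ge(1-a_i)\phi_i-a_ip_i(T).$$

We subtract from $f_L+f_H=\sum_i\{n_i\epsilon_i[w_i]+\phi_i\}$ and obtain

$$W\le\sum_i\lambda_i\Big\{\theta_i\,[\phi_i+p_i(T)]+\tfrac12n_iP_i[V]\Big\}.$$

Equation (7) follows from $\phi_i\le Z_i$.

## APPENDIX C: ADIABATIC ENERGY SHIFTS

Let $T>0$, and dilate the torus at fixed $N_i$. The kinetic energy scales as $1/A$ and all in-plane distances scale as $\sqrt A$. With $F=Af$, the Hellmann-Feynman theorem gives

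$$g\equiv\frac FA-\frac{\partial F}{\partial A}=\sum_i\big\{2K_i+U_i[w_i^*]\big\}+U_{LH}[V^*]-Ts. \tag{C1}$$

The same formula without $V^*$ gives $g_i$ for an isolated layer. By Eq. (3),

$$g_L+g_H-g=-A\,\partial_AW=n_L\delta_L+n_H\delta_H .$$

The weight of $b_i$ is $2q^2\,td_i^2\,e^{-td_i^2}/\sqrt{\pi t}$. Since $ye^{-y}\le1-e^{-y}$, we have $0<\tilde b_i\le\tilde w_i$ in all channels.

*Isolated layers.* Equation (9) gives $X_i[w_i^*]\le\frac52X_i$. Using Eq. (A4) in the Gibbs state,

$$g_i-n_i\epsilon_i[w_i^*]\le2K_i+\tfrac52X_i-Ts_i=\tfrac52\phi_i+\tfrac12(3Ts_i-K_i)\le\tfrac52\phi_i+\tfrac12p_i(3T). \tag{C2}$$

*Coupled layers.* We apply Eq. (A3) to $V^*$ with $\lambda=1$. Because $\gamma_i\le1$, every channel satisfies $\tilde w_i^*-|\tilde V^*|\ge\frac32\tilde w_i$. With subadditivity of the entropy,

$$g\ge\sum_i\Big\{n_i\epsilon_i[w_i^*]+2K_i+\tfrac32X_i-Ts_i-\tfrac12n_iP_i[V^*]\Big\}. \tag{C3}$$

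For each reduced state, Eq. (A4) gives

$$2K_i+\tfrac32X_i-Ts_i=\tfrac32(K_i+X_i-Ts_i)+\tfrac12(K_i+Ts_i)\ge\tfrac32\phi_i .$$

When Eq. (C3) is subtracted from the sum of Eq. (C2) over the layers, the terms $n_i\epsilon_i[w_i^*]$ cancel. Using $\phi_i\le Z_i$ gives Eq. (10) at finite $A$.

Integrated over $\ln A$, this inequality involves only free energies. It therefore survives the thermodynamic limit and the limit $T\to0$. Its right side is continuous in the densities, so Eq. (10) holds wherever the derivatives exist. At a kink it holds for both one-sided derivatives along the ray of fixed $n_L/n_H$.

## APPENDIX D: NON-ADIABATIC ENERGY SHIFTS

Let $a_{\mathbf k}$ remove an IX from layer $i$. The first moment of the removal spectrum, summed over momenta and spins, is [17]

$$A^{-1}\sum\big\langle a^\dagger_{\mathbf k}[a_{\mathbf k},\hat H]\big\rangle=K_i+2U_i[w_i]+U_{LH}[V].$$

We add the two layers and subtract the common constant $2\sum_in_i\epsilon_i[w_i]$. For the stack, Eq. (A3) with $\lambda=1$ and $\theta_i\le\frac12$ bounds the remainder from below by

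$$\sum_i\{K_i+X_i-n_iP_i[V]\}\ge\sum_i\{\phi_i-n_iP_i[V]\}.$$

For an isolated layer, the remainder is

$$K_i+2X_i=2\phi_i+2Ts_i-K_i\le2\phi_i+p_i(2T).$$

Taking the difference and using $\phi_i\le Z_i$ gives Eq. (11).

## APPENDIX E: HEAVY EXCITONS

We use the following case of the main theorem of Ref. [15]. For every $t>0$, the triangular lattice minimizes the energy per particle of the potential $e^{-tr^2}$ among periodic planar configurations of the same density. Integrating over $t$, the same holds for every potential with a nonnegative weight.

For identical layers, the Fourier transform of $V$ is

$$\hat V(k)=-\frac{8\pi q^2}{k}\,e^{-kL_z}\sinh^2(kd/2)\le0 .$$

The inequality ${\rm Re}\,\rho_{L,\mathbf k}\rho_{H,-\mathbf k}\le\frac12\sum_i|\rho_{i,\mathbf k}|^2$ therefore gives

$$U_L[w]+U_H[w]+U_{LH}[V]\ge U_L[w+V]+U_H[w+V]+nV(0).$$

Consider the four charges $\sigma_a=\pm1$, at heights $z_a$, of two IXs placed one above the other. The weight of $w+V$ is

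$$\frac{q^2}{2\sqrt{\pi t}}\sum_{a,b}\sigma_a\sigma_b\,e^{-t(z_a-z_b)^2}.$$

It is nonnegative because the Gaussian is a positive-definite kernel. The theorem thus applies to $w+V$, and the potential energy per area is at least

$$e_{\rm cl}=n\sum_{\mathbf R\in\Lambda\setminus0}w(R)-nP_\Lambda .$$

Two aligned copies of $\Lambda$ attain this value. Since the kinetic energy is positive, $f\ge e_{\rm cl}$, which is the inequality in Eq. (12).

Now place Gaussian wave packets of width $\sigma$ on the aligned lattices, as in Appendix F. Their kinetic energy vanishes as $m\to\infty$. Their potential energy tends to $e_{\rm cl}$ as $\sigma\to0$, because the potentials are integrable, continuous for $r>0$ and of order $r^{-3}$ at large $r$. Hence $f\to e_{\rm cl}$. The same argument for one layer gives $Z_\Lambda\to0$, and so $W\to nP_\Lambda$.

## APPENDIX F: EVALUATION OF THE BOUNDS

We take $\ell=\tau^{-1/2}=16$ nm, $q^2=111.6$ meV nm and $\hbar^2/2m=128.3$ meV nm$^2$. All numbers come from the closed forms below and tabulated error functions, rounded in the safe direction.

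*Excess energy.* With $\zeta=d/\ell$, Eq. (6) gives

$$\frac{\epsilon[w]}{q^2}=2\pi n\Big[d\,{\rm erf}\,\zeta-\frac{\ell\,(1-e^{-\zeta^2})}{\sqrt\pi}\Big]-\frac2{\sqrt\pi\,\ell}+\frac{{\rm erf}\,\zeta}{d}. \tag{F1}$$

The bosonic ground-state energy equals the minimum over all wave functions, symmetric or not [18]. We may therefore use a product of orbitals with densities $\propto e^{-|\mathbf r-\mathbf R|^2/2\sigma^2}$, centered on the sites of $\Lambda$. Poisson summation over the reciprocal vectors $\mathbf G$ gives its energy per particle:

$$E_\sigma=\frac{\hbar^2}{4m\sigma^2}+2\pi q^2n\Big[d+\sum_{\mathbf G\neq0}\frac{1-e^{-Gd}}{G}\,e^{-\sigma^2G^2}\Big]-\frac{\sqrt\pi\,q^2}{2\sigma}\Big[1-e^{d^2/4\sigma^2}\,{\rm erfc}\frac d{2\sigma}\Big]. \tag{F2}$$

Thus $Z/n\le E_\sigma-\epsilon[w]$. The trial crystal serves only as an upper bound on the energy, and the true state need not be ordered.

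*Coupling ratios.* With $y=k\ell/2$ and $\zeta=z/\ell$, a Coulomb term has

$$\tilde C_z(\mathbf k)=\frac\pi k\Big[e^{-2y\zeta}\,{\rm erfc}(y-\zeta)+e^{2y\zeta}\,{\rm erfc}(y+\zeta)\Big],\qquad C_z^*=\Big(\frac32+\frac z2\,\partial_z\Big)C_z. \tag{F3}$$

The ratios that define $\theta_i$ and $\gamma_i$ are therefore explicit functions of $y$ or of $t$. Both are largest in the Fourier channels.

For $(d_L,d_H)=(16,14)$ nm, the ratio $|\tilde V|/\tilde w_H$ equals $0.307$, $0.333$, $0.342$, $0.341$ and $0.324$ at $y=0.3$, $0.4$, $0.5$, $0.6$ and $0.8$. The ratio $|\tilde V|/\tilde w_L$ peaks at $0.278$ near $y=0.55$. For $d_L=d_H=18$ nm, the peak is $0.333$ near $y=0.6$. In both geometries $|\tilde V^*|/\tilde b_i$ peaks near $y=0.4$, with $\gamma_i<0.92$. The hypotheses of Eqs. (10) and (11) are thus satisfied.

*Short-range terms.* In both geometries $c_V<0$ for $t>\tau$. Hence

$$P_i[V]=q^2\sum_z\pm\Big[\frac{{\rm erfc}\,\zeta}{z}-2\pi n_i\ell\Big(\frac{e^{-\zeta^2}}{\sqrt\pi}-\zeta\,{\rm erfc}\,\zeta\Big)\Big], \tag{F4}$$

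with the plus sign for $z=L_z\pm d_+$ and the minus sign for $z=L_z\pm d_-$. Bounding the same four terms of $V^*$ separately,

$$P_i[V^*]\le q^2\sum_z\int_\tau^\infty\Big|tz^2-\frac32\Big|\,\frac{e^{-tz^2}}{\sqrt{\pi t}}\,dt. \tag{F5}$$

*Thermal terms.* For any fugacity $0<\eta\le1$, the grand-canonical ideal gas gives

$$p(T)\le\frac{\nu mT^2}{2\pi\hbar^2}\,{\rm Li}_2(\eta)-nT\ln\eta .$$

At 2 K we use $\eta=1$ for $p(T)$ and $\eta=\frac12$ for the other two terms. With $n$ in units of $10^{10}$ cm$^{-2}$ and $p$ in units of $10^{10}$ meV cm$^{-2}$,

$$p(T)\le1.22,\qquad p(2T)\le1.72+0.24\,n,\qquad p(3T)\le3.87+0.36\,n .$$

**Table II.** Inputs for Table I, with two consecutive lines for each of its rows. Lengths are in nm, densities in $10^{10}$ cm$^{-2}$ and energies in meV. The last four columns are upper bounds.

| Layer | $d$ | $n$ | $\sigma$ | $E_\sigma$ | $\epsilon[w]$ | $Z/n$ | $\theta$ | $P[V]$ | $P[V^*]$ |
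|---|---|---|---|---|---|---|---|---|---|
| L | 16 | 5 | 10 | 2.51 | 0.73 | 1.78 | 0.28 | 0.24 | 0.41 |
| H | 14 | 9 | 7 | 4.45 | 2.26 | 2.19 | 0.35 | 0.16 | 0.41 |
| L | 16 | 8 | 7.5 | 4.53 | 2.37 | 2.16 | 0.28 | 0.18 | 0.41 |
| H | 14 | 10 | 7 | 5.07 | 2.69 | 2.38 | 0.35 | 0.14 | 0.41 |
| L | 18 | 5 | 9 | 2.91 | 0.97 | 1.94 | 0.34 | 0.50 | 0.51 |
| H | 18 | 9 | 7 | 6.11 | 3.63 | 2.48 | 0.34 | 0.36 | 0.51 |

For example, the first two lines give $Q_L\le6.9$ and $Q_H\le16.1$ in units of $10^{10}$ meV cm$^{-2}$. The choice $\lambda=1.53$ is allowed and yields $W/n_H\le1.2$ meV. Equation (10) gives $\bar\delta\le(28.61+2.87+6.39)/14$ meV, which is below 2.8 meV.
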